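\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}
\title[Birationality of polarizations of $K3^{[n]}$-type]{Primitive polarizations of general hyper-K\"{a}hler varieties of $K3^{[n]}$-type are almost always birational}
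\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyper-K\"{a}hler variety of $K3^{[n]}$-type, $n\geq 2$, and let $L$ be a primitive ample line bundle on $X$. Assume that $(X,L)$ is general in its component of the moduli space. We prove that the complete linear system $|L|$ maps $X$ birationally onto its image, with exactly two exceptions: the Beauville-Bogomolov-Fujiki degree of $L$ is $2$, or $(X,L)$ is a double EPW cube. The dimension and the divisibility are arbitrary.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\subsection{Birationality of the polarization}
An {\em irreducible holomorphic symplectic manifold (IHSM) of $K3^{[n]}$-type} is a compact K\"{a}hler manifold $X$ obtained by deforming the Hilbert scheme $S^{[n]}$ of $n$ points on a complex $K3$ surface $S$. We assume throughout that $n\geq 2$. The group $H^2(X,\ZZ)$ carries the Beauville-Bogomolov-Fujiki pairing $(\bullet,\bullet)$, which is even \cite{Be1}. The {\em degree} of a class $L$ is $q:=(L,L)$. Its {\em divisibility} is the positive generator $t$ of the ideal $(L,H^2(X,\ZZ))$. If $L$ is a big and nef line bundle, then its higher cohomology vanishes and
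\begin{equation}\label{eq-RR}
h^0(X,L)=\binom{q/2+n+1}{n},
\end{equation}
by \cite{EGL}. Denote by $\varphi_L$ the rational map defined by $|L|$. We say that $L$ is {\em birational}, if $\varphi_L$ is birational onto its image.

Pairs $(X,L)$, with $L$ primitive and ample, have $20$-dimensional moduli spaces. The moduli space with given invariants $(n,q,t)$ may have several connected components, each of which is irreducible \cite{A}. Let $\cM$ be one of these components.

\begin{thm}\label{main-thm}
\begin{enumerate}
\item\label{item-birational}
If $q\geq 4$ and $(n,q,t)\neq (3,4,2)$, then the pairs $(X,L)$ with $L$ birational form a dense Zariski open subset of $\cM$.
\item\label{item-exceptions}
If $q=2$ or $(n,q,t)=(3,4,2)$, then $L$ is not birational for any pair $(X,L)$ in $\cM$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec-proof}. For $K3$ surfaces the analogous statement is part of the theorems of Mayer and Saint-Donat \cite{May,SD}, and degree $2$ is the only exception. In higher dimensions the map $\varphi_L$ is known explicitly for a few components. It is an embedding for the Fano varieties of lines on cubic fourfolds, where $(n,q,t)=(2,6,2)$ \cite{BD}. Double covers appear for $(2,2,1)$, the double EPW sextics \cite{O2}, and for $(3,4,2)$, the double EPW cubes \cite{IKKR}. O'Grady studied degree $2$ in every dimension in \cite{O1}. Debarre obtains generic very ampleness when $t\leq 2$ and $q$ exceeds a linear function of $n$ \cite{D}, and Pilastro studies Fujita's conjecture for general pairs \cite{P}. Rie\ss\ classified the big and nef line bundles with a fixed divisor \cite{R}.

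Theorem \ref{main-thm} concerns $L$ itself, rather than a power of it, and the bound on $q$ depends neither on $n$ nor on $t$. It applies, for example, to all the locally complete families associated to cubic fourfolds in \cite{BLMNPS}. In these families $n$ is unbounded and $q/t$ is $1$ or $3$. We make no assertion about base points, and we do not compute the degree of $\varphi_L$ in case (\ref{item-exceptions}).

%
\subsection{Deformations of birational maps}
For a family of rational maps with base points, birationality need not pass from a special fiber to its neighbors. The additional sheets of the nearby maps may converge to the base locus. We show that a nowhere vanishing holomorphic volume form prevents this.

\begin{prop}\label{prop-open}
Let $\cX\rightarrow \Delta$ be a smooth and proper family of connected K\"{a}hler manifolds with trivial canonical bundle over a disc. Let $s_0,\dots,s_N$ be sections of a line bundle on $\cX$, and let $\varphi_b:X_b\dashrightarrow\PP^N$ be the map they define on the fiber over $b$. If $\varphi_0$ is bimeromorphic onto its image, then so is $\varphi_b$, for all $b$ near $0$.
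\end{prop}

It thus suffices to find, for each $\cM$, one Hilbert scheme $S^{[n]}$ with a birational movable class in the appropriate monodromy orbit (Corollary \ref{cor-reduction}).

%
\subsection{Outline of the proof of Theorem \ref{main-thm}}
Let $2\delta$ be the class of the Hilbert-Chow divisor of $S^{[n]}$. Every monodromy orbit contains a class $L=t\lambda-c\delta$, where $\lambda\in H^2(S,\ZZ)$ is primitive, $0\leq c\leq t/2$, and $c$ is prime to $t$. Note that $t$ divides $q$.

\underline{Step 1:} ($c\leq 1$.) We take $\Pic(S)=\ZZ\lambda$. The map $\varphi_L$ sends a subscheme to its Chow form, or to its linear span, in a projective model of $S$. Both exceptions arise in this step.

\underline{Step 2:} ($c\geq 2$ and $q\geq 2t$.) Apart from one orbit, which we treat directly, we find $S$ with a birational line bundle $H$ of degree $2n$, such that $L-(H-\delta)$ is effective. The system $|H-\delta|$ maps $S^{[n]}$ generically finitely to a Grassmannian. Galois theory shows that $L$ is birational, unless it is invariant under the residual involution. The divisibility of $L$ excludes the latter possibility (Section \ref{sec-spans}).

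\underline{Step 3:} ($c\geq 2$ and $q=t$.) We choose $S$ with at most four additional $(-2)$-classes, and with a Fourier-Mukai partner $S'$ parametrizing rank $c$ vector bundles $U_y$, $y\in S'$. For a general subscheme $Z$ and a general $y$, the bundle $U_y$ has a unique section vanishing on $Z$, up to a scalar. The point $\varphi_L(Z)$ determines these sections, and their common zero locus is $Z$ (Section \ref{sec-bundles}).

%
\subsection{Why does the case $q=t$ require vector bundles?}
Suppose that $L$ is movable and $L=A+B$, with $A$ big and $B$ effective. Both $(L,A)$ and $(L,B)$ are non-negative multiples of $t$. If $q=t$, then $(L,B)=0$, and so $B$ consists of exceptional divisors orthogonal to $L$. The decomposition used in Step 2, in which $B$ has positive degree, is thus unavailable. In Step 3 we subtract only exceptional divisors, and the coefficient $c$ of $\delta$ becomes the rank of $U_y$.

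%
\section{Birationality is an open condition}
\label{sec-open}
We prove Proposition \ref{prop-open} in this section. The argument is an application of the classical trace map on holomorphic forms.

\begin{proof}[Proof of Proposition \ref{prop-open}]
Let $d$ be the dimension of the fibers. The map $\cX\dashrightarrow\PP^N\times\Delta$ is an embedding near a general point of $X_0$. In particular, $\varphi_b$ is generically finite for small $b$. Consider the closure in $\cX\times_\Delta\cX$ of the set of pairs of distinct points, both outside the base locus, with the same image. It is a closed analytic subset. Let $\Gamma$ be the union of its irreducible components which dominate $\cX$ via the first projection. These have dimension $d+1$. The homology class of the $d$-cycle $\Gamma_b$ is independent of $b$, and $\Gamma$ does not contain $(x,x)$, for a general $x\in X_0$.

The correspondence $\Gamma_b$ acts on the line $H^{d,0}(X_b)$ by a scalar $\epsilon(b)$, which depends continuously on $b$. Let $\omega$ span this line. For small $b\neq 0$, the fiber of $\Gamma_b$ over a general point $x$ is reduced and consists of the other points with image $\varphi_b(x)$. Hence
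\[
\varphi_b^*\varphi_{b,*}\omega=(1+\epsilon(b))\omega,
\]
where the trace $\varphi_{b,*}\omega$ is a holomorphic form on a desingularization of the image. If the trace vanishes, then $\epsilon(b)=-1$. Otherwise, applying $\varphi_{b,*}$ once more yields $1+\epsilon(b)=\deg(\varphi_b)$. In both cases $|\epsilon(b)|\geq 1$ whenever $\deg(\varphi_b)>1$.

Assume that $\deg(\varphi_b)>1$ along a sequence tending to $0$. Then $\epsilon(0)\neq 0$. A component of $\Gamma_0$ acts on $H^{d,0}(X_0)$ by zero, unless it dominates both factors. So some component dominates both factors. Its general point $(x,y)$ satisfies $\varphi_0(x)=\varphi_0(y)$. As $\varphi_0$ is bimeromorphic, this component is the diagonal. We have seen that $\Gamma$ does not contain the diagonal of $X_0$, a contradiction.
\end{proof}

%
\section{Monodromy orbits and movable classes}
\label{sec-orbits}
Section \ref{sec-types} lists the components $\cM$. In Section \ref{sec-movable} we collect the facts we need about the movable cone and reduce Theorem \ref{main-thm}(\ref{item-birational}) to the construction of examples.

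%
\subsection{The type of a polarization}\label{sec-types}
Set $m:=2n-2$. We have $H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta$, with $(\delta,\delta)=-m$. The monodromy group consists of the isometries which preserve the orientation of the positive cone and act on the discriminant group by $\pm1$. The components $\cM$ correspond to the monodromy orbits of primitive classes of positive degree \cite[Sections 7--9]{Ma}, \cite{A}.

Write a primitive class as $L=a\xi-b\delta$, with $\xi\in H^2(S,\ZZ)$ primitive. Then $t=\gcd(a,m)$, the integer $b$ is prime to $t$, and $L/t$ is congruent to $-b\delta/t$ in the discriminant group. Let $c$ be the integer satisfying $0\leq c\leq t/2$ and $c\equiv\pm b$ (mod $t$).

\begin{defi}
The triple $(q,t,c)$ is the {\em type} of $L$.
\end{defi}

The type is monodromy invariant, and it determines the orbit, by Eichler's criterion \cite[Prop. 3.3]{GHS}. Write
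\[
q=kt, \qquad m=\mu t.
\]
We have $q\equiv -b^2m\equiv -c^2m$ (mod $2t^2$). Hence the right hand side of
\begin{equation}\label{eq-lambda}
\lambda^2=\frac{q+c^2m}{t^2}=\frac{k+c^2\mu}{t}
\end{equation}
is a positive even integer. If $\lambda\in H^2(S,\ZZ)$ is a primitive class satisfying (\ref{eq-lambda}), then $t\lambda-c\delta$ has type $(q,t,c)$. Note that $t>2c$ whenever $c\geq 2$.

%
\subsection{The movable cone}\label{sec-movable}
Let $S$ be projective and set $X:=S^{[n]}$. We call a class {\em movable}, if it belongs to the closed movable cone. Let $N:=\ZZ\oplus\Pic(S)\oplus\ZZ$ be the algebraic Mukai lattice, with the pairing
\[
((r,\xi,s),(r',\xi',s'))=\xi\cdot\xi'-rs'-r's.
\]
Set $v:=(1,0,1-n)$, so that $v^2=m$. We identify $v^\perp\subset N$ with $\Pic(X)$ by sending $(r,\xi,r(n-1))$ to $\xi-r\delta$. Let $\cR$ be the union of the two sets
\begin{equation}\label{eq-roots}
\{a\in v^\perp \ : \ a^2=-2\}, \qquad
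\{\pm(f-2v/m) \ : \ f\in N, \ f^2=0, \ (f,v)=2\}.
\end{equation}
Here $f$ need not be primitive. The reflection in an element of $\cR$ extends to an isometry of $N$ which maps $v$ to $\pm v$. For the second set, the extension acts by $-1$ on the span of $v$ and $f$ and by $1$ on its orthogonal complement. Hence these reflections preserve $\cR$.

We will use the following results.
\begin{enumerate}
\item[(M1)] The reflections in prime exceptional divisors generate a group $W$ of monodromy operators. Every integral class in the positive cone of $\Pic(X)$ is $W$-equivalent to a movable class. If $A$ is integral and movable and $g\in W$, then $g(A)-A$ is effective \cite[Section 6]{Ma}.
\item[(M2)] An integral movable class of positive degree is nef on some IHSM birational to $X$ \cite[Theorem 1.2]{BM2}. Birational maps of IHSMs are isomorphisms in codimension one and induce parallel-transport operators \cite[Section 3]{Ma}.
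\item[(M3)] The interior of the movable cone is a {\em chamber}, i.e., a connected component of the complement, in the positive cone, of the hyperplanes $\alpha^\perp$, $\alpha\in\cR$ \cite[Theorem 12.3]{BM2}.
\item[(M4)] A big and nef line bundle with a fixed divisor, on an IHSM of $K3^{[n]}$-type, has pairing $1$ with some isotropic class \cite{R}. In particular, its divisibility is $1$.
\end{enumerate}
Every integral class in the positive cone is effective, by (M1), (M2), and (\ref{eq-RR}). We will also use the fact that every even lattice of signature $(1,r)$, $r\leq 9$, is the Picard lattice of a $K3$ surface \cite[Cor. 2.9]{Mo}.

\begin{cor}\label{cor-reduction}
The locus in $\cM$ where the polarization is birational is Zariski open. It is non-empty if some $S^{[n]}$ carries a birational movable class of the type corresponding to $\cM$.
\end{cor}

\begin{proof}
Sections of a big and nef line bundle extend to its small deformations, since the higher cohomology vanishes. The locus is constructible, and so it is open, by Proposition \ref{prop-open}. Given a class $L$ as in the statement, pass to a birational model on which $L$ is nef. Deform the pair over a disc whose very general fiber has Picard group $\ZZ L$. On such a fiber $L$ is ample \cite{H}. It is also birational, if the fiber is close to the central one, by Proposition \ref{prop-open}.
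\end{proof}

\begin{lem}\label{lemma-rank-one}
Assume that $\Pic(S)=\ZZ\lambda$, where $\lambda$ is ample and satisfies (\ref{eq-lambda}). Then $L=t\lambda-c\delta$ is movable.
\end{lem}

\begin{proof}
Let $L'=t'\lambda-c'\delta$ be the movable class in the $W$-orbit of $L$. Then $c'\geq 0$ and $c'\equiv\pm c$ (mod $t$), so $c'\geq c$. The class $L-L'$ is effective and $\lambda$ is nef, so $t'\leq t$. The two classes have the same degree, and are thus equal.
\end{proof}

%
\section{Linear spans of subschemes}
\label{sec-spans}
In Section \ref{sec-Grassmannian} we study the map which sends a subscheme to its linear span. We apply it in Section \ref{sec-k-at-least-2} to the types with $c\geq 2$ and $q\geq 2t$.

%
\subsection{The map to the Grassmannian}\label{sec-Grassmannian}
Let $H$ be a base point free line bundle on $S$, which defines a birational morphism onto a surface $\bar{S}\subset\PP^h$. We have $H^0(S^{[n]},H-\delta)=\wedge^nH^0(S,H)$ \cite{EGL}. The map $\psi:=\varphi_{H-\delta}$ sends $Z$ to its span. A general section of $\bar{S}$ by a subspace of codimension $2$ consists of distinct points in linear general position, and the monodromy group of these points is the full symmetric group \cite[Chapter III, \S 1]{ACGH}. Consequently, the span of at most $h-2$ general points meets $\bar{S}$ in these points only, scheme theoretically. We get the following.

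\begin{lem}\label{lemma-span}
If $h^0(S,H)\geq n+3$, then $H-\delta$ is birational. \qed
\end{lem}

Assume next that $H^2=2n$, so that $h=n+1$. Set $A:=H-\delta$. Then $(A,A)=2$ and $\psi$ dominates the Grassmannian $G$ of subspaces of codimension $2$. The span of a general $Z$ meets $\bar{S}$ in $n$ further points $\iota(Z)$. The birational involution $\iota$ was introduced by Beauville for $n=2$ and studied by O'Grady for all $n$ \cite{Be2,O1}. We need its action on $\Pic(S^{[n]})$ without any genericity assumption on $S$.

\begin{lem}\label{lemma-iota}
The system $|A|$ has no fixed divisor, and $\iota^*\delta=mA-\delta$.
\end{lem}

\begin{proof}
Let $G^0\subset G$ be the open set of subspaces which meet $\bar{S}$ in a finite set. We claim that $\psi$ is regular, with value in $G^0$, at the general point $Z$ of every prime divisor. Such a $Z$ consists of a set $Z_0$ of $n-1$ general points and of a point of the blow-up $\tilde{S}$ of $S$ along $Z_0$. The projection from the span of $Z_0$ is a morphism $\pi:\tilde{S}\rightarrow\PP^2$. Hence $\psi$ is regular at $Z$. It remains to show that $\pi$ does not contract the strict transform of any irreducible curve $C$ with $H\cdot C>0$.

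Suppose that it does for a general $Z_0$, and that $C$ contains exactly $g$ of the points. The generality of the points implies that
\[
h^0(C)\geq g+1, \qquad h^0(H-C)\geq 2+(n-1-g).
\]
If $g=0$, then $C$ imposes at most one condition on $|H|$, and so $H\cdot C=0$. If $g>0$, restrict both line bundles to a general curve in $|H|$. That curve has genus $n+1$ and is not hyperelliptic. We get two Serre dual line bundles, each with at least two sections, and with at least $n+2$ sections in total. This contradicts Clifford's Theorem, and the claim follows.

The intersection cycle defines a morphism $G^0\rightarrow\Sym^{2n}\bar{S}$. Its composition with $\psi$ sends $Z$ to $Z+\iota(Z)$. The group $\Pic(G^0)$ is generated by the Pl\"{u}cker class. The claim thus implies that $H+\iota^*H$ is a multiple of $A$ and that $\iota^*A=A$. Pairing with $A$ we find that $H+\iota^*H=2nA$. Substitute $\delta=H-A$.
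\end{proof}

\begin{prop}\label{prop-Galois}
Keep the assumption that $H^2=2n$. Let $L$ be a primitive movable class of positive degree and of divisibility $t\geq 3$. If $L-A$ is effective, then $L$ is birational.
\end{prop}

\begin{proof}
The function field $K$ of the image of $\varphi_L$ lies between $\CC(G)$ and $\CC(S^{[n]})$. The latter is the fixed field of $\fS_n\times\fS_n$ in an $\fS_{2n}$-Galois extension of $\CC(G)$. The only subgroups strictly containing $\fS_n\times\fS_n$ are $\fS_n\wr\fS_2$ and $\fS_{2n}$. Hence, if $L$ is not birational, then $\iota$ acts trivially on $K$. Now $|L|$ has no fixed divisor, by (M2) and (M4), and so $\iota^*L=L$.

Write $L=\xi-b\delta$. Lemma \ref{lemma-iota} yields $2bm=2(L,\delta)=m(L,A)$. Thus $t$ divides $2b$. This is impossible, since $b$ is prime to $t$.
\end{proof}

%
\subsection{Types with $q\geq 2t$}\label{sec-k-at-least-2}

\begin{prop}\label{prop-k-at-least-2}
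If $c\geq 2$ and $k\geq 2$, then some $S^{[n]}$ carries a birational movable class of type $(q,t,c)$.
\end{prop}

\begin{proof}
\underline{Step 1:}
Suppose that $(k,c,t,\mu)=(2,2,5,2)$. Then $n=6$ and $\lambda^2=2$. Take $\Pic(S)=\ZZ\lambda$. The class $L=(3\lambda-\delta)+(2\lambda-\delta)$ is movable, by Lemma \ref{lemma-rank-one}. The first summand is birational, by Lemma \ref{lemma-span}, as $3\lambda$ is very ample with $11$ sections. The second is effective, as $h^0(2\lambda)=6$. We exclude this case from now on.

\underline{Step 2:}
Set $j:=\lfloor k/2\rfloor$. Consider the even lattice with basis $\{\lambda,H\}$, where $\lambda^2$ is given by (\ref{eq-lambda}) and
\[
\lambda\cdot H=j+c\mu, \qquad H^2=2n=t\mu+2.
\]
Set
\[
D:=(\lambda\cdot H)^2-\lambda^2H^2=\mu\left(2jc-k-\frac{2c^2}{t}\right)+j^2-\frac{2k}{t}.
\]
We claim that $D>4$, if $j\geq 2$, and $D>1$, if $j=1$.

Assume that $j\geq 2$. Then $j^2>2k/t$, and $2c^2/t<c$. If $c=2$, then $t$ is odd, so $k$ and $\mu$ are even, and $D>2(2j-2)\geq 4$. If $c\geq 3$, then $D>(2j-1)c-k\geq 4j-4\geq 4$.

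Assume that $j=1$. Then
\[
t(D-1)=\mu\left((2c-k)t-2c^2\right)-2k.
\]
If $k=2$, then $\mu$ is even. This follows from the parity of $m$ when $t$ is odd, and from (\ref{eq-lambda}) when $t$ is even. As $t\geq 2c+1$, the right hand side is at least $2(2c^2-2c-2)-4\geq 0$, and it vanishes only in the case of Step 1. If $k=3$, then $t$ is even, $c\geq 3$, and $t\geq 2c+2$. The right hand side is at least $2c^2-2c-12\geq 0$, and it vanishes only for $(c,t,\mu)=(3,8,1)$. For these values (\ref{eq-lambda}) is not an integer. The claim is proved.

\underline{Step 3:}
The lattice is hyperbolic, by Step 2. Choose $S$ with this Picard lattice, such that $H$ is nef. The class $H$ is primitive. By Saint-Donat's Theorem \cite{SD}, it defines a birational morphism, unless there exists an isotropic class $E$ with $H\cdot E\in\{1,2\}$.

Assume that $E$ exists. Then $(H\cdot E)^2=i^2D$, where $i$ is the index of $\ZZ H+\ZZ E$. Step 2 forces $j=1$ and $i=1$. Write $\lambda=aH+bE$. We have $a\geq 1$, since $\lambda\cdot E>0$. Hence
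\[
\lambda^2=a(2\lambda\cdot H-aH^2)\leq a(2c-t)\mu<0,
\]
a contradiction. So Section \ref{sec-Grassmannian} applies to $H$.

\underline{Step 4:}
Set $L:=t\lambda-c\delta$ and $B:=L-A$. Then $(L,A)=jt$, so that $(B,B)=q-2jt+2>0$ and $(B,L)=q-jt>0$. Thus $L$ and $B$ belong to the positive cone. Choose $g\in W$, such that $g(L)$ is movable. The class $A$ is movable, by Lemma \ref{lemma-iota}, and so
\[
g(L)-A=(g(A)-A)+g(B)
\]
is effective, by (M1). Proposition \ref{prop-Galois} shows that $g(L)$ is birational.
\end{proof}

%
\section{Sections of vector bundles parametrized by a Fourier-Mukai partner}
\label{sec-bundles}
This section is devoted to the following statement.

\begin{prop}\label{prop-k-equal-1}
If $c\geq 2$ and $q=t$, then some $S^{[n]}$ carries a birational movable class of type $(q,t,c)$.
\end{prop}

In Section \ref{sec-chamber} we choose $S$ so that the movable cone of $S^{[n]}$ has a second wall of Hilbert-Chow type. In Section \ref{sec-stability} we associate to that wall a family of vector bundles on $S$. In Section \ref{sec-zeros} we recover a general subscheme from the sections of these bundles which vanish on it. The construction of divisors on Hilbert schemes from sections of vector bundles is well known, see for example \cite{ABCH}. For birational maps of moduli spaces induced by Fourier-Mukai transforms see \cite{BM2,Y}.

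%
\subsection{Two walls of the movable cone}\label{sec-chamber}
Here $t$ is even, $c$ is odd, and $t\lambda^2=1+c^2\mu$. Hence $\mu\equiv 3$ (mod $4$), and $\lambda^2$ is prime to $c\mu$. Use Lagrange's Theorem to write
\[
t-2c=2(k_1^2+\cdots+k_r^2), \qquad r\leq 4, \quad k_i\geq 1.
\]
Let $S$ be a $K3$ surface whose Picard lattice has an orthogonal basis $\lambda,s_1,\dots,s_r$, with $s_i^2=-2$. The basis will be adjusted by an isometry at the end of this subsection. Set $\eta:=\sum k_is_i$ and consider the following elements of $N$:
\[
w:=(c,t\lambda,c(n-1)), \qquad e:=(0,0,-1), \qquad u:=(c,t\lambda-\eta,c(n-1)+1).
\]
The class $w\in v^\perp$ corresponds to $L=t\lambda-c\delta$. We have
\[
e^2=u^2=0, \qquad (e,u)=c, \qquad (e,s_i)=0, \qquad (u,s_i)=2k_i.
\]
Given $b\in N$, set $p(b):=(b,v)$ and $l(b):=(b,w)$. The class $w-cv$ is divisible by $t$, and so
\begin{equation}\label{eq-congruence}
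l(b)\equiv c\,p(b) \pmod t.
\end{equation}
The value of $(p,l)$ is $(1,c)$ on $e$ and $(-1,t-c)$ on $u$.

\begin{lem}\label{lemma-short-vectors}
The only non-zero classes $b$ with $p(b)=l(b)=0$ and $b^2\geq -2$ are $\pm s_i$. The only isotropic class with $(p,l)=(1,c)$ is $e$.
\end{lem}

\begin{proof}
The sublattice $\{v,w\}^\perp$ has the orthogonal basis $\gamma,s_1,\dots,s_r$, where $\gamma$ corresponds to $c\mu\lambda-(\lambda^2)\delta$. We have $\gamma^2=-\mu\lambda^2\leq -6$, which proves the first statement. For $\nu$ in the span of the $s_i$ and $a\in\ZZ$ we have $(e+a\gamma+\nu)^2=(2a-\mu a^2)\lambda^2+\nu^2$. As $\mu\geq 3$, this is negative unless $a=0$ and $\nu=0$.
\end{proof}

Elements of the second set in (\ref{eq-roots}) satisfy $l\equiv\pm 2c\not\equiv 0$ (mod $t$). So the only hyperplanes $\alpha^\perp$, $\alpha\in\cR$, through $w$ are the $s_i^\perp$. Let $\cC$ be the chamber containing $w-\epsilon\eta$, for small $\epsilon>0$. The classes $s_i$ are positive on $\cC$. So are the projections
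\[
\bar{e}:=e-v/m=\delta/m, \qquad \bar{u}:=u+v/m
\]
of $e$ and $u$ to $v^\perp_\RR$. Both $2\bar{e}$ and $2\bar{u}$ belong to $\cR$.

\begin{lem}\label{lemma-facets}
Each of $\bar{e}^\perp$ and $\bar{u}^\perp$ contains a facet of $\cC$.
\end{lem}

\begin{proof}
Suppose that this fails for $\beta\in\{\bar{e},\bar{u}\}$. In a reflection group every positive root is a non-negative combination of simple roots, and a simple reflection permutes the positive roots not proportional to its own. As $\beta^2<0$, there exists $\alpha\in\cR$, positive on $\cC$ and defining a facet, such that $(\alpha,\beta)<0$ and the reflection $\beta'$ of $\beta$ in $\alpha$ is positive on $\cC$. Write $\beta'=\beta-j\alpha$. Then
\[
l(\alpha)\geq 0, \qquad 0\leq l(\beta)-j\,l(\alpha), \qquad l(\beta)<t.
\]

If $\alpha$ belongs to the first set in (\ref{eq-roots}), then $j$ is a positive integer and $t$ divides $l(\alpha)$. Hence $l(\alpha)=0$ and $\alpha=s_i$, for some $i$. But $(s_i,\beta)\geq 0$.

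If $\alpha$ belongs to the second set, then $\alpha^2=-4/m$ and $l(\alpha)\geq 1$. The number $j=-\frac{m}{2}(\alpha,\beta)$ is a positive integer congruent to $\pm 1$ modulo $m/2$. As $j<t\leq m/2-1$, we have $j=1$. The class $\beta'$ has the form $\pm(f-v/m)$, with $f\in N$ isotropic and $p(f)=1$. So $l(\beta')\equiv\pm c$ (mod $t$), with the same sign, and $0\leq l(\beta')<l(\beta)$. It follows that $\beta=\bar{u}$, that $l(\beta')=c$, and that the sign is positive. Lemma \ref{lemma-short-vectors} yields $f=e$. Then $\alpha=\bar{u}-\bar{e}$ has square $-2c-4/m$, a contradiction.
\end{proof}

Choose general points $\omega$ and $\omega'$ in the facets contained in $\bar{e}^\perp$ and $\bar{u}^\perp$ respectively, with $\omega^2=m$. Neither is orthogonal to a $(-2)$-class of $v^\perp$, since for $m>2$ no such class is proportional to $\bar{e}$ or $\bar{u}$. The class $\omega$ belongs to $\Pic(S)_\RR$. Change the basis of $\Pic(S)$ by a sign and an element of the Weyl group of $S$, so that $\omega$ is ample. Then $\cC$ contains the ample class $\omega-\epsilon\delta$. We conclude from (M3) that {\em $L$ is movable}. Furthermore, each $s_i$ is effective, and hence so is $\eta$.

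%
\subsection{A convex family of stability conditions}\label{sec-stability}
Let $\cC'$ be the union of $\cC$ and the relative interiors of the two facets. It is convex. No $(-2)$-class of $N$ is orthogonal to both $v$ and a point $\ell$ of $\cC'$. Consider the central charges
\[
b\mapsto p(b)+\sqrt{-1}\,(b,\ell), \qquad \ell\in\cC'.
\]
For $\ell=\omega$ this is the pairing with $\exp(\sqrt{-1}\,\omega)$. As $\omega^2>2$, it underlies a Bridgeland stability condition $\sigma_\omega$ on $D^b(S)$, for which the sheaves $\cO_x$, $x\in S$, and the object $\cO_S[1]$ are stable of phase $1$ \cite[Sections 6 and 10]{Br}. Bridgeland's covering theorem \cite[Theorem 1.1]{Br} extends $\sigma_\omega$ to a continuous family $\sigma_\ell$, $\ell\in\cC'$, with the above central charges. Denote by $\cP_\ell$ the slicing of $\sigma_\ell$. Recall that the Mukai vector of a stable object has square at least $-2$.

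The real part of the central charge is integral, and it equals $\pm1$ on $e$ and $u$. Hence every $\sigma_\ell$-semistable object of class $e$ or $u$ is stable, and these objects do not depend on $\ell$. In particular, the objects $P_x:=\cO_x[-1]$, of class $e$, are always stable. Their phase lies in $(0,1/2)$, for $\ell\in\cC$.

The stable objects of class $u$ are parametrized by a $K3$ surface $S'$. This moduli space is fine, since $p(u)=-1$. Denote these objects by $U_y$, $y\in S'$, choosing the shift so that their phase lies in $(1/2,1)$, for $\ell\in\cC$. Their phase is $1$ for $\ell=\omega'$. There is an equivalence
\[
\Psi:D^b(S)\rightarrow D^b(S'), \qquad \Psi(U_y)\cong\cO_y,
\]
by \cite[Sections 6 and 7]{BM1}.

\begin{lem}\label{lemma-locally-free}
Each $U_y$ is a vector bundle of rank $c$ on $S$. Each $\Psi(\cO_x[-2])$ is a vector bundle on $S'$.
\end{lem}

\begin{proof}
By the phases and Serre duality, $\Hom(P_x,U_y[i])$ vanishes unless $i$ is $0$ or $1$. It suffices to prove that $\Hom(P_x,U_y)=0$, for all $x$ and $y$. Indeed, $R\Hom(\cO_x[-2],U_y)$ is then $c$-dimensional and concentrated in degree $0$, and both statements follow.

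Take $\ell=w-\epsilon\eta$. Suppose that there is a non-zero morphism $P_x\rightarrow U_y$. Let $K$, $I$, and $C$ be its kernel, image, and cokernel in the heart $\cP_\ell((0,1])$. The stable factors of $K$ satisfy $p\geq 1$ and those of $C$ satisfy $p\leq -1$. The phases of the stable factors of $I$ lie between those of $P_x$ and $U_y$, and so stay away from $0$ and $1$ as $\epsilon$ tends to $0$. The central charges of all these factors are thus bounded independently of $\epsilon$. As $\{v,w\}^\perp$ is negative definite, their classes belong to a fixed finite set. For small $\epsilon$, all the factors therefore satisfy $l\geq 0$, and a factor of $I$ with $l=0$ has $p=0$. The class of such a factor is one of the $s_i$, by Lemma \ref{lemma-short-vectors}.

We have $l(I)\leq c$, so $l(C)\geq t-2c>0$ and $C\neq 0$. Hence $p(C)=p(K)-2$ is $-1$ or $-2$. Note that a class with $p=-1$ and $l\geq 0$ satisfies $l\geq t-c$, by (\ref{eq-congruence}).

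If $p(C)=-2$, then $K=0$ and $C$ has class $u-e$. As $l(C)=t-2c$, no stable factor of $C$ has $p=-1$. So $C$ is stable, whereas $(u-e)^2=-2c<-2$.

If $p(C)=-1$, then $C$ is stable and $l(C)=t-c$. Hence $l(I)=0$, and the class of $C$ is $u-\sum b_is_i$, with $b_i\geq 0$ not all zero. Its square is $-\sum(4k_ib_i+2b_i^2)<-2$. Both cases are impossible.
\end{proof}

Denote by $I_Z^\vee$ the derived dual of the ideal sheaf of $Z\in S^{[n]}$. Its Mukai vector is $v$.

\begin{lem}\label{lemma-transform}
For a general $Z$, the object $\Psi(I_Z^\vee)$ has cohomology in degrees $0$ and $1$ only. The sheaf in degree $0$ is torsion free of rank $1$, and the sheaf in degree $1$ has finite length.
\end{lem}

\begin{proof}
For a reduced $Z$ we have the short exact sequence
\[
0\rightarrow\cO_S\rightarrow I_Z^\vee\rightarrow\oplus_{x\in Z}P_x\rightarrow 0
\]
in $\cP_\omega(0)$, and $\Hom(P_x,I_Z^\vee)=0$. So every proper quotient of $I_Z^\vee$ in $\cP_\omega(0)$ is a direct sum of objects $P_x$. The phase of $P_x$ becomes positive in $\cC$, while that of $v$ remains $0$. Hence $I_Z^\vee$ is $\sigma_\ell$-stable, for $\ell\in\cC$ close to $\omega$.

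The open segment from $\omega$ to $\omega'$ crosses finitely many walls for $v$, one at a time. By \cite[Theorem 5.7]{BM2}, there is a stable object of class $v$ on such a wall, unless the rank $2$ lattice of the wall contains
\begin{itemize}
\item an isotropic class $f$ with $(f,v)=1$, or
\item a spherical class $a$ with $(a,v)<0$, whose central charge is a positive multiple of that of $v$.
\end{itemize}
In the first case $\ell$ would be orthogonal to $2f-2v/m\in\cR$, which is impossible in $\cC$. The second case is impossible since $(a,v)$ is the real part of the central charge of $a$. The moduli spaces of class $v$ between the walls are irreducible. Hence the general $I_Z^\vee$ stays stable along the open segment, and it belongs to $\cP_{\omega'}(0)$.

Transport $\sigma_{\omega'}$ to $S'$ via $\Psi$. All the sheaves $\cO_y$ are then stable of phase $1$. In this situation an object of phase $1$ has cohomology in degrees $-1$ and $0$ only, the former sheaf is torsion free, and a stable object of phase $1$ is either some $\cO_y$ or a vector bundle shifted by $1$ \cite[Lemma 10.1]{Br}. Apply this to $\Psi(I_Z^\vee)[1]$. The rank of $\Psi(I_Z^\vee)$ is $-(v,u)=1$.
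\end{proof}

%
\subsection{Recovering the subscheme}\label{sec-zeros}

\begin{lem}\label{lemma-zeros}
Let $Z$ be as in Lemma \ref{lemma-transform}. For all but finitely many $y\in S'$, the sheaf $U_y\otimes I_Z$ has no higher cohomology and its space of sections is spanned by one non-zero section $s_{Z,y}$. If $x\not\in Z$, then $s_{Z,y}(x)\neq 0$, for a general $y$.
\end{lem}

\begin{proof}
We have $R\Gamma(U_y\otimes I_Z)\cong R\Hom(I_Z^\vee,U_y)\cong R\Hom(\Psi(I_Z^\vee),\cO_y)$. Away from a finite set, $\Psi(I_Z^\vee)$ is a line bundle. This proves the first statement.

Let $x\not\in Z$. The dual of the surjection $I_Z\rightarrow\cO_x$ is a non-zero morphism $\theta:\cO_x[-2]\rightarrow I_Z^\vee$. Its composition with $s_{Z,y}:I_Z^\vee\rightarrow U_y$ is the value $s_{Z,y}(x)$, under the identification of $\Hom(\cO_x[-2],U_y)$ with the fiber of $U_y$ at $x$. The source of $\Psi(\theta)$ is a vector bundle, by Lemma \ref{lemma-locally-free}. So $\Psi(\theta)$ is a non-zero homomorphism to the degree $0$ cohomology sheaf of $\Psi(I_Z^\vee)$. That sheaf is torsion free of rank $1$, and so $\Psi(\theta)$ is surjective at a general point $y$. Its composition with $\Psi(s_{Z,y})$ is thus non-zero.
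\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-k-equal-1}]
We have seen that $L$ is movable. Let $X^0\subset S^{[n]}$ be a dense open set of reduced subschemes, which are disjoint from an effective divisor of class $\eta$ and satisfy Lemma \ref{lemma-transform}. Let $Z,Z'\in X^0$ and let $y$ be general. By Lemma \ref{lemma-zeros}, we have $h^0(U_y)=cn+1$, and the evaluation homomorphism
\[
H^0(S,U_y)\otimes\cO_{S^{[n]}}\rightarrow U_y^{[n]}
\]
to the rank $cn$ tautological bundle is surjective at $Z$ and $Z'$. Its maximal minors are sections of $\det(U_y^{[n]})$, whose class is $t\lambda-\eta-c\delta=L-\eta$. Their values at $Z$ are homogeneous coordinates of $s_{Z,y}$. Multiplying by a section of $\eta$, which does not vanish on $X^0$, we regard them as sections of $L$.

If $\varphi_L(Z)=\varphi_L(Z')$, then $s_{Z,y}$ and $s_{Z',y}$ are proportional for a general $y$. So $s_{Z,y}$ vanishes on $Z'$, and $Z'=Z$, by Lemma \ref{lemma-zeros}. Thus $\varphi_L$ is regular and injective on $X^0$.
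\end{proof}

%
\section{Birationality of a general polarization}
\label{sec-proof}
We now prove the two parts of Theorem \ref{main-thm}.

\begin{proof}[Proof of Theorem \ref{main-thm}(\ref{item-birational})]
We use Corollary \ref{cor-reduction}. The types with $c\geq 2$ are covered by Propositions \ref{prop-k-at-least-2} and \ref{prop-k-equal-1}. For $c\leq 1$ take $\Pic(S)=\ZZ\lambda$, so that $L=t\lambda-c\delta$ is movable, by Lemma \ref{lemma-rank-one}.

If $c=0$, then $t=1$ and $\lambda^2=q\geq 4$. So $\lambda$ is very ample \cite{SD}. The map $\varphi_L$ sends $Z$ to the Chow form of its $0$-cycle, and is birational.

If $c=1$, then $t\geq 2$ and $H:=t\lambda$ has $q/2+n+1\geq n+3$ sections. It is very ample, unless $t=2$ and $\lambda^2=2$ \cite{SD}. Lemma \ref{lemma-span} applies in all other cases. If $t=2$ and $\lambda^2=2$, then $q+m=8$, so that $(n,q)$ is $(4,2)$, $(3,4)$, or $(2,6)$. The first two pairs are excluded by hypothesis. For the third, $\cM$ contains the Fano varieties of lines on smooth cubic fourfolds, with their very ample Pl\"{u}cker polarization \cite{BD}.
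\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(\ref{item-exceptions})]
Here $t\leq 2$. Take $\Pic(S)=\ZZ\lambda$, with $t^2\lambda^2=q+m$, and set $L:=t\lambda-\delta$. It has the type corresponding to $\cM$. It is movable without a fixed divisor, by Lemma \ref{lemma-iota} if $t=1$, and by Lemma \ref{lemma-rank-one} and (M4) if $t=2$.

If $\lambda^2>2$, then $q=2$, and we let $\iota$ be the residual involution. It changes the sign of the symplectic form, since the cycles $Z+\iota(Z)$ are parametrized by a Grassmannian. If $\lambda^2=2$, then $t=2$ and $n\in\{3,4\}$, and we let $\iota$ be induced by the covering involution of the double plane $S$. In both cases $\iota$ is anti-symplectic and $\varphi_L\circ\iota=\varphi_L$.

\underline{Step 1:}
We show that $\iota$ is the only anti-symplectic birational self-map $g$ of $S^{[n]}$ preserving $L$. The composition $g\iota$ acts trivially on the transcendental lattice. On the rank $2$ lattice $\Pic(S^{[n]})$ it acts as the identity, or as the involution which fixes $L$ and is $-1$ on $L^\perp$. In the first case $g\iota$ is the identity, by \cite[Prop. 10]{Be2}. Consider the second case. If $\lambda^2>2$, then the involution sends $\lambda/\lambda^2$ to $tL-\lambda/\lambda^2$, and so it does not glue to the identity of the transcendental lattice. If $\lambda^2=2$, consider the divisor of subschemes containing three points with collinear images in $\PP^2$. Its class is $\lambda-\delta$, if $n=3$, and $3\lambda-2\delta$, if $n=4$. This class is orthogonal to $L$, and a birational self-map cannot send an effective class to its negative.

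\underline{Step 2:}
Assume that the open subset in Corollary \ref{cor-reduction} is non-empty. Deform a birational model of $(S^{[n]},L)$, on which $L$ is nef, to a family $(\cX,\cL)$ over a disc. Choose the disc so that the very general fiber has Picard group $\ZZ L$ and belongs to this open subset.

Consider the isometry of $H^2$ which fixes $L$ and is $-1$ on $L^\perp$. It is integral, since $q$ divides $2t$. It preserves the orientation of the positive cone and acts on the discriminant group by $\pm1$. By the Torelli Theorem \cite[Theorem 1.3]{Ma}, it is induced by an anti-symplectic involution of the very general fiber. The relative cycle space of $\cX\times_\Delta\cX$ has countably many components, each proper over the disc. After a finite base change, the graphs of these involutions thus define a bimeromorphic involution of $\cX$. It restricts to an anti-symplectic birational self-map $g$ of the central fiber, as in the proof of \cite[Theorem 4.3]{H}.

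The involution of $\cX$ is an isomorphism in codimension one and preserves $\cL$. So it acts on the projectivization of the direct image of $\cL$. In particular $g$ preserves $|L|$, and $g=\iota$, by Step 1. The action is thus trivial over the center of the disc. A continuous family of projective involutions, one of which is trivial, is trivial. Hence $\varphi_L$ is invariant under a non-trivial involution on the very general fiber. This contradicts the choice of the disc.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[A]{A} Apostolov, A.: {\em Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected.\/} Ann. Inst. Fourier 64 (2014), 189--202.

\bibitem[ABCH]{ABCH} Arcara, D., Bertram, A., Coskun, I., Huizenga, J.: {\em The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability.\/} Adv. Math. 235 (2013), 580--626.

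\bibitem[ACGH]{ACGH} Arbarello, E., Cornalba, M., Griffiths, P., Harris, J.: {\em Geometry of algebraic curves, Vol. I.\/} Springer, 1985.

\bibitem[BLMNPS]{BLMNPS} Bayer, A., Lahoz, M., Macr\`{\i}, E., Nuer, H., Perry, A., Stellari, P.: {\em Stability conditions in families.\/} Publ. Math. IH\'{E}S 133 (2021), 157--325.

\bibitem[BM1]{BM1} Bayer, A., Macr\`{\i}, E.: {\em Projectivity and birational geometry of Bridgeland moduli spaces.\/} J. Amer. Math. Soc. 27 (2014), 707--752.

\bibitem[BM2]{BM2} Bayer, A., Macr\`{\i}, E.: {\em MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations.\/} Invent. Math. 198 (2014), 505--590.

\bibitem[Be1]{Be1} Beauville, A.: {\em Vari\'{e}t\'{e}s k\"{a}hleriennes dont la premi\`{e}re classe de Chern est nulle.\/} J. Differential Geom. 18 (1983), 755--782.

\bibitem[Be2]{Be2} Beauville, A.: {\em Some remarks on K\"{a}hler manifolds with $c_1=0$.\/} Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. 39, Birkh\"{a}user, 1983, 1--26.

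\bibitem[BD]{BD} Beauville, A., Donagi, R.: {\em La vari\'{e}t\'{e} des droites d'une hypersurface cubique de dimension $4$.\/} C. R. Acad. Sci. Paris 301 (1985), 703--706.

\bibitem[Br]{Br} Bridgeland, T.: {\em Stability conditions on $K3$ surfaces.\/} Duke Math. J. 141 (2008), 241--291.

\bibitem[D]{D} Debarre, O.: {\em Hyperk\"{a}hler manifolds.\/} arXiv:1810.02087.

\bibitem[EGL]{EGL} Ellingsrud, G., G\"{o}ttsche, L., Lehn, M.: {\em On the cobordism class of the Hilbert scheme of a surface.\/} J. Algebraic Geom. 10 (2001), 81--100.

\bibitem[GHS]{GHS} Gritsenko, V., Hulek, K., Sankaran, G. K.: {\em Abelianisation of orthogonal groups and the fundamental group of modular varieties.\/} J. Algebra 322 (2009), 463--478.

\bibitem[H]{H} Huybrechts, D.: {\em Compact hyper-K\"{a}hler manifolds: basic results.\/} Invent. Math. 135 (1999), 63--113. Erratum: Invent. Math. 152 (2003), 209--212.

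\bibitem[IKKR]{IKKR} Iliev, A., Kapustka, G., Kapustka, M., Ranestad, K.: {\em EPW cubes.\/} J. Reine Angew. Math. 748 (2019), 241--268.

\bibitem[Ma]{Ma} Markman, E.: {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties.\/} Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem[May]{May} Mayer, A.: {\em Families of $K$-$3$ surfaces.\/} Nagoya Math. J. 48 (1972), 1--17.

\bibitem[Mo]{Mo} Morrison, D.: {\em On $K3$ surfaces with large Picard number.\/} Invent. Math. 75 (1984), 105--121.

\bibitem[O1]{O1} O'Grady, K.: {\em Involutions and linear systems on holomorphic symplectic manifolds.\/} Geom. Funct. Anal. 15 (2005), 1223--1274.

\bibitem[O2]{O2} O'Grady, K.: {\em Irreducible symplectic $4$-folds and Eisenbud-Popescu-Walter sextics.\/} Duke Math. J. 134 (2006), 99--137.

\bibitem[P]{P} Pilastro, A.: {\em On Fujita's conjecture for a general hyperk\"{a}hler manifold in the standard series of examples.\/} Preprint, arXiv:2602.12439.

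\bibitem[R]{R} Rie\ss, U.: {\em Base divisors of big and nef line bundles on irreducible symplectic varieties.\/} Ann. Inst. Fourier 71 (2021), 609--633.

\bibitem[SD]{SD} Saint-Donat, B.: {\em Projective models of $K$-$3$ surfaces.\/} Amer. J. Math. 96 (1974), 602--639.

\bibitem[Y]{Y} Yoshioka, K.: {\em Birational maps of moduli spaces of stable sheaves on a K3 surface induced by Fourier-Mukai transforms.\/} Preprint, arXiv:2610.19437.

\end{thebibliography}
\end{document}
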